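\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Feps}{\mathcal F_\e}
\newcommand{\stress}{\sigma_{\mathrm c}}
\newcommand{\mbar}{\bar m}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\Ln}{\mathcal L^n}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\defeq}{\coloneqq}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\cof}{cof}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title[Critical points of phase-field cohesive energies]{Critical points of phase-field cohesive fracture energies: a sharp criterion and the higher-dimensional case}
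\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The phase-field functionals of Conti, Focardi and Iurlano $\Gamma$-converge to a cohesive fracture energy with surface density $g$. Bonacini and Iurlano proved that, in dimension one and under several structural conditions, critical points converge to critical points. We show that this convergence holds if and only if $g$ is of class $C^1$, and that it can fail under the conditions which they expected to be optimal. In arbitrary dimension we bound the failure of the limit equilibrium equations by the energy lost in the limit. In particular, if $g$ is $C^1$ and the energies converge, then the limit is critical with respect to all variations in $\BV$. In dimension two or more, the convergence of the energies cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

In a cohesive model of fracture the two lips of a crack interact through a force which depends on their distance. The energy is defined on functions of bounded variation, see \cite{BFM,BDG}, and for computations it is usually replaced by an elliptic phase-field energy. Conti, Focardi and Iurlano \cite{CFI} obtained such an approximation in the sense of $\Gamma$-convergence, in any dimension. Their result has since been extended to vectorial problems and to larger classes of models \cite{ACF1,Col,CFI24}.

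By itself, $\Gamma$-convergence does not describe the limits of critical points, which are what numerical schemes generally find. For the Ambrosio--Tortorelli approximation of brittle fracture these limits were determined in dimension one in \cite{BMR1,FLS}. In higher dimension, Babadjian, Millot and Rodiac \cite{BMR2} passed to the limit in the inner variations, assuming that the energies converge. In the plane it suffices that the phase-field part of the energy converges \cite{BRR}.

For the cohesive model of \cite{CFI}, the only result of this kind that we know is due to Bonacini and Iurlano \cite{BI}. They prove that in dimension one critical points with bounded energy converge to critical points, provided that the degradation function satisfies six conditions (f1)--(f6), recalled below. They expect (f1)--(f5) to be the optimal assumptions, and they leave the higher-dimensional case open.

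We address both questions. In dimension one we give a necessary and sufficient condition, and deduce that (f1)--(f5) are neither sufficient nor necessary. In higher dimension we show that the statement is false under a mere energy bound, and that it is true, under the same condition as in dimension one, when the energies converge.

We introduce the limit energy in Section~\ref{ss:sharp} and the phase-field energies in Section~\ref{ss:pf}. The results are stated in Section~\ref{ss:results}.

\subsection{The sharp energy and its critical points}\label{ss:sharp}
Let $\Omega\subset\R^n$ be a bounded connected Lipschitz open set with outer normal $\nu_\Omega$. Let $\partial_D\Omega\subset\partial\Omega$ be nonempty and relatively open, with $\Hn$-negligible relative boundary, and let $w\in H^1(\R^n)\cap L^\infty(\R^n)$ be the Dirichlet datum. We use the notation of \cite{AFP}, and for $z\in\BV(\Omega)$ we set
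\[
D_0z\defeq Dz\res\Omega-z\,\nu_\Omega\,\Hn\res\partial_D\Omega .
\]
Given $u\in\BV(\Omega)$, let $J\defeq J_u\cup\{x\in\partial_D\Omega: u(x)\ne w(x)\}$. We denote by $[u]>0$ the modulus of the jump on $J$, which is $|u-w|$ on the boundary. The singular part of $D_0(u-w)$ is then
\[
D_0^s(u-w)=\nu\,\omega,\qquad \omega\defeq[u]\,\Hn\res J+|D^cu|,\qquad|\nu|=1 .
\]
The \emph{cohesive energy} is
\begin{equation}\label{Phi}
\Phi(u)\defeq\int_\Omega\phi(\nabla u)\dd x+\int_Jg([u])\dd\Hn+\stress|D^cu|(\Omega).
\end{equation}
Here $\stress>0$, $\phi(\xi)\defeq|\xi|^2$ for $|\xi|\le\stress/2$, and $\phi(\xi)\defeq\stress|\xi|-\stress^2/4$ otherwise. The gradient $\phi'$ is continuous and $|\phi'|\le\stress$. The density $g$, defined in \eqref{g} below, is concave and nondecreasing, with $g(0)=0$ and $g'(0)=\stress$. We write $g'_+\le g'_-$ for its right and left derivatives.

As in \cite{BI,BDG}, we call $u$ a \emph{critical point} of $\Phi$ if
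\[
\Phi'(u;\varphi)\defeq\lim_{t\to0^+}\frac{\Phi(u+t\varphi)-\Phi(u)}t\ge0\qquad\text{for all }\varphi\in\BV(\Omega).
\]
To compute the limit, write $D_0^s\varphi=b\,\omega+\rho$ with $\rho\perp\omega$. On $J$ the vector $b$ is parallel to $\nu$ almost everywhere. Dominated convergence gives
\begin{equation}\label{dirder}
\Phi'(u;\varphi)=\int_\Omega\phi'(\nabla u)\cdot\nabla\varphi\dd x+\int_{\overline\Omega} G\,b\cdot\nu\dd\omega+\stress|\rho|(\overline\Omega),
\end{equation}
where $G=\stress$ outside $J$, and $G=g'_\pm([u])$ on $J$ according to the sign of $b\cdot\nu$.

Let $\Phi^s\defeq g([u])\Hn\res J+\stress|D^cu|$. The \emph{inner variation} of $\Phi$ along $X\in C_c^\infty(\Omega;\R^n)$, which accounts for displacements of the crack, is
\[
\delta\Phi(u)[X]\defeq\int_\Omega\bigl(\phi(\nabla u)\dive X-\phi'(\nabla u)\cdot\nabla X^T\nabla u\bigr)\dd x+\int_\Omega(\dive X-\nu\cdot\nabla X\nu)\dd\Phi^s .
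\]

By the \emph{one-dimensional problem} we mean $\Omega=(0,L)$, $\partial_D\Omega=\{0,L\}$, $w(0)=0$ and $w(L)=a>0$. The relevant configurations are then
\[
u_{\sigma,s}(x)\defeq\tfrac\sigma2x+s\chi_{(L/2,L)}(x),\qquad\sigma,s\ge0,\quad\tfrac\sigma2L+s=a .
\]

\begin{remark}\label{r:crit}
In dimension one $D_0\varphi([0,L])=0$. By \eqref{dirder}, the affine function $u_{\sigma,0}$ is therefore always critical. If $s>0$, $\sigma\le\stress$, and $c$ is the signed jump of $\varphi$ at $L/2$, then
\[
\Phi'(u_{\sigma,s};\varphi)=(g'_\pm(s)-\sigma)c+\stress|\rho|([0,L])-\sigma\rho([0,L]).
\]
Hence $u_{\sigma,s}$ is critical if and only if $g$ is differentiable at $s$ and $g'(s)=\sigma$. Necessity follows from the variations $\pm(\chi_{(L/2,L)}-x/L)$. These respect the non-interpenetration constraint imposed in \cite{BI}, so that constraint makes no difference for $u_{\sigma,s}$.
\end{remark}

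\subsection{The phase-field energies}\label{ss:pf}
Our only standing assumptions on the degradation function $f$ are those of \cite{CFI}, together with smoothness:
\begin{itemize}
\item[(f1)] $f\in C^2([0,1);[0,+\infty))$ is nondecreasing and $f^{-1}(0)=\{0\}$;
\item[(f2)] $h(t)\defeq(1-t)f(t)$ tends to $h(1)\defeq\stress$ as $t\to1^-$.
\end{itemize}
Let $f_\e\in C^{1,1}([0,1])$ be any nondecreasing function such that, for some $t_\e\in(0,1)$,
\[
f_\e=\sqrt\e f\ \text{ on }[0,t_\e],\qquad\kappa_\e\defeq f_\e(t_\e)\to1,\qquad f_\e(1)=1,\qquad f_\e'(1)=0 .
\]
This covers the truncations used in \cite{BI}. By (f2) we have $(1-t_\e)/\sqrt\e\to\stress$. For $u,v\in H^1(\Omega)$ with $0\le v\le1$ we set
\[
\Feps(u,v)\defeq\int_\Omega e_\e(u,v)\dd x,\qquad e_\e(u,v)\defeq f_\e^2(v)|\nabla u|^2+\frac{(1-v)^2}{4\e}+\e|\nabla v|^2 .
\]
The surface density of the $\Gamma$-limit is
\begin{equation}\label{g}
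g(s)\defeq\inf\int_0^1\sqrt{h^2(\beta)|\alpha'|^2+(1-\beta)^2|\beta'|^2}\dd t .
\end{equation}
The infimum is over $\alpha,\beta\in H^1(0,1)$ with $\alpha(0)=0$, $\alpha(1)=s$, $0\le\beta\le1$ and $\beta(0)=\beta(1)=1$. By \cite[Proposition~4.1]{CFI}, $g$ is nondecreasing, $g\le1$ and $g'(0)=\stress$. Concavity is proved in Proposition~\ref{p:formula}. We shall use the following part of \cite[Theorems~3.1 and~3.3]{CFI}.

\begin{theorem}[Conti--Focardi--Iurlano]\label{t:cfi}
Let $A\subset\R^n$ be a bounded Lipschitz open set. Let $z_\e,v_\e\in H^1(A)$, $0\le v_\e\le1$, with $\|z_\e\|_\infty$ and $\int_Ae_\e(z_\e,v_\e)\dd x$ bounded. Then, as $\e\to0$, a subsequence converges in $L^1$ to $(z,1)$ with $z\in\BV(A)$, and along any such subsequence
\[
\int_A\phi(\nabla z)\dd x+\int_{J_z}g([z])\dd\Hn+\stress|D^cz|(A)\le\liminf_{\e\to0}\int_Ae_\e(z_\e,v_\e)\dd x .
\]
\end{theorem}

In \cite{CFI} this is stated for the truncation $1\wedge\sqrt\e f$. It applies here because $f_\e\ge\kappa_\e(1\wedge\sqrt\e f)$.

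The additional conditions of \cite{BI}, which we do \emph{not} assume unless stated, are:
\begin{itemize}
\item[(f3)] $h'>0$ in $(0,1)$;
\item[(f4)] $\bigl((1-t)f'(t)/f(t)\bigr)'<0$ in $(0,1)$;
\item[(f5)] $h'(t)/(1-t)^3\to+\infty$ as $t\to1^-$;
\item[(f6)] $r\mapsto h(1-\sqrt r)$ is convex.
\end{itemize}

For $\sigma\in[0,\stress)$ let $\mbar(\sigma)\defeq\max\{t:h(t)=\sigma\}$. The function $\mbar$ is strictly increasing and right-continuous, $\mbar(0)=0$, and $h>\sigma$ on $(\mbar(\sigma),1]$. For $\sigma\in(0,\stress)$ we define
\[
S(\sigma)\defeq\int_{\mbar(\sigma)}^1\frac{2\sigma(1-t)}{h(t)\sqrt{h^2(t)-\sigma^2}}\dd t,\qquad
\tau(\sigma)\defeq\int_{\mbar(\sigma)}^12(1-t)\sqrt{1-\frac{\sigma^2}{h^2(t)}}\dd t .
\]
We also set
\[
S(0)\defeq\frac\pi{f'(0)}\in(0,+\infty],\qquad S^*\defeq\limsup_{\sigma\to\stress^-}S(\sigma),\qquad\tau(0)\defeq1,\qquad\tau(\stress)\defeq0 .
\]
The number $S(\sigma)$ is the opening of the transition profile which carries the stress $\sigma$, see \cite[Proposition~3.3]{BI}. We call $\sigma\in(0,\stress)$ \emph{regular} if $h'(\mbar(\sigma))>0$. If $\sigma$ is not regular, then $h'(\mbar(\sigma))=0$, and $S(\sigma)=+\infty$ because $h$ is $C^2$. By Sard's theorem almost every $\sigma$ is regular.

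\subsection{Main results}\label{ss:results}
Let $H^1_D$ be the space of functions in $H^1(\Omega)$ which vanish on $\partial_D\Omega$. Let $w_\e\to w$ in $H^1(\R^n)$, with $\sup_\e\|w_\e\|_\infty<+\infty$. A \emph{critical point} of $\Feps$ is a pair $u_\e\in w_\e+H^1_D$, $v_\e\in1+H^1_D$, with $0\le v_\e\le1$, such that for all $\varphi\in H^1_D$ and $\psi\in H^1_D\cap L^\infty(\Omega)$
\begin{gather}
\int_\Omega f_\e^2(v_\e)\nabla u_\e\cdot\nabla\varphi\dd x=0,\label{ELu}\\
\int_\Omega\Bigl(\e\nabla v_\e\cdot\nabla\psi+f_\e(v_\e)f_\e'(v_\e)|\nabla u_\e|^2\psi-\frac{1-v_\e}{4\e}\psi\Bigr)\dd x=0 .\label{ELv}
\end{gather}
Its \emph{stress} is $\Sigma_\e\defeq2f_\e^2(v_\e)\nabla u_\e$. In the one-dimensional problem we take $w_\e(0)=0$ and $w_\e(L)=a_\e>0$, with $a_\e\to a$. The stress is then a constant $\sigma_\e$, and the energies are automatically bounded (Lemma~\ref{l:structure}).

Our first result characterizes the models for which one-dimensional critical points converge to critical points.

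\begin{theorem}\label{t:criterion}
For the one-dimensional problem the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for every $a>0$ and every family of critical points $(u_\e,v_\e)$ with $a_\e\to a$, all $L^1$-limit points of $u_\e$ as $\e\to0$ are critical points of $\Phi$;
\item $g$ is of class $C^1$;
\item \textup{(f3)} holds and $S$ is strictly decreasing in $(0,\stress)$.
\end{enumerate}
In this case, as $a$ varies, the limit points are exactly the affine functions $u_{\sigma,0}$ and the functions $u_{g'(s),s}$ with $s\in(0,+\infty)$, $s\le\pi/f'(0)$. The energies converge to the energy of the limit, unless the limit is affine with slope larger than $\stress/2$.
\end{theorem}

Under (f3) we can list all the limits, whether they are critical or not.

\begin{theorem}\label{t:class}
Assume \textup{(f3)}, and let $(u_\e,v_\e)$ be critical points of the one-dimensional problem with $a_\e\to a>0$. Along a subsequence, $\sigma_\e\to\sigma$ and $(u_\e,v_\e)\to(u_{\sigma,s},1)$ in $L^1$, where $s=a-\frac\sigma2L$, and one of the following holds:
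\begin{enumerate}
\item $s=0$, $\min v_\e\to1$, and $\Feps(u_\e,v_\e)\to a^2/L$;
\item $0\le\sigma<\stress$, $s=S(\sigma)$, and $\min v_\e\to\mbar(\sigma)$;
\item $\sigma=\stress$, $0<s\le S^*$, and $\min v_\e\to1$.
\end{enumerate}
In cases \textup{(ii)} and \textup{(iii)},
\begin{equation}\label{limenergy}
\Feps(u_\e,v_\e)\to\tfrac14\sigma^2L+\sigma s+\tau(\sigma).
\end{equation}
Conversely, every $u_{\sigma,s}$ with $s$ finite and $(\sigma,s)$ as in \textup{(i)}, \textup{(ii)} or \textup{(iii)} is the limit of a family of critical points with $a_\e\to a$.
\end{theorem}

This settles the role of the conditions (f4)--(f6).

\begin{corollary}\label{c:examples}
\leavevmode
\begin{enumerate}
\item Under \textup{(f3)} and \textup{(f6)}, $g$ is $C^1$ and $S^*=0$. Hence \cite[Theorems~1.7 and~1.8]{BI} hold without \textup{(f4)}, \textup{(f5)} and the energy bound.
\item Let $h(t)=\stress(1-(1-t)^q)$ with $2<q<4$, and let $a=\pi/(q\stress)$. Then \textup{(f1)--(f5)} hold and $a\chi_{(L/2,L)}$ is a limit of critical points. However $g'_+(a)>0$, so this limit is not critical.
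\item There is $f$, violating both \textup{(f5)} and \textup{(f6)}, for which $g$ is $C^1$ and $S^*>0$. For this $f$ a crack can appear in the limit although $v_\e\to1$ uniformly.
\end{enumerate}
\end{corollary}

The functions in (ii) are among the prototypes of \cite{BI}. Numerical evidence that their optimal profiles behave differently for $q>2$ is reported in \cite[Remark~3.5]{BI}.

We turn to arbitrary dimension. If $\Sigma$ is a weak $L^2$-limit of the stresses and $z\Sigma$ is integrable, we define a distribution $T_z$ by
\[
\langle T_z,\zeta\rangle\defeq-\int_\Omega z\,\Sigma\cdot\nabla\zeta\dd x,\qquad\zeta\in C_c^\infty(\R^n).
\]
It is a weak form of $\Sigma\cdot D_0z$. We shall see that $T_{u-w}$ is a measure. Its density $\gamma$ with respect to $\omega$ is the \emph{traction} on the crack, a weak form of $\Sigma\cdot\nu$. For $s>0$ and $\gamma\ge0$ let
\[
R(s,\gamma)\defeq\sup_{r>0}\bigl\{g(rs)-g(s)-\tfrac12(r^2-1)\gamma s\bigr\}\ge0 .
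\]
Then $R(s,\gamma)=0$ if and only if $g'_+(s)\le\gamma\le g'_-(s)$. One implication follows by taking one-sided derivatives at $r=1$. The other follows from concavity and $r-1\le\frac12(r^2-1)$.

We call a critical point \emph{stationary} if the inner variations of $\Feps$ along all fields in $C_c^\infty(\Omega;\R^n)$ vanish. This is the case whenever $u_\e,v_\e\in C^2(\Omega)$.

\begin{theorem}\label{t:nd}
Let $n\ge1$, and let $(u_\e,v_\e)$ be critical points with bounded energies. Along a subsequence, $(u_\e,v_\e)\to(u,1)$ in $L^1$ with $u\in\BV(\Omega)\cap L^\infty(\Omega)$, $\Sigma_\e\rightharpoonup\Sigma$ in $L^2$, and $\Feps(u_\e,v_\e)\to E$. Let $\Delta\defeq E-\Phi(u)$.
\begin{enumerate}
\item $T_{u-w}$ is a finite measure, $\gamma\ge0$, and
\begin{equation}\label{defect}
\frac14\int_\Omega|\Sigma-\phi'(\nabla u)|^2\dd x+\int_JR([u],\gamma)\dd\Hn+\int_\Omega\frac{(\gamma-\stress)^2}{2\gamma}\dd|D^cu|\le\Delta .
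\end{equation}
\item If $\Delta=0$, then $u$ is a critical point of $\Phi$ if and only if $g$ is differentiable at $[u](x)$ for $\Hn$-a.e.\ $x\in J$.
\item If the critical points are stationary, then $|\delta\Phi(u)[X]|\le C_n\sqrt{E\Delta}\,\|\nabla X\|_\infty$ for all $X\in C_c^\infty(\Omega;\R^n)$, where $C_n$ depends only on $n$.
\end{enumerate}
In particular, if $g$ is $C^1$ and $\Feps(u_\e,v_\e)\to\Phi(u)$, then $u$ is a critical point of $\Phi$, and $\delta\Phi(u)=0$ in the stationary case.
\end{theorem}

Neither of the two hypotheses in the last sentence can be dropped.

\begin{proposition}\label{p:sharp}
\leavevmode
\begin{enumerate}
\item For every $f$ and every $n\ge2$ there are smooth critical points in a ball, with bounded energies, whose limit is not critical. For them equality holds in \eqref{defect}.
\item If \textup{(f3)} holds and $g$ is not $C^1$, then in every dimension there are critical points with $\Delta=0$ whose limit is not critical.
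\end{enumerate}
\end{proposition}

In the first example the stress exceeds $\stress$ on an open set. We do not know whether, for $n\ge2$, a bound $|\Sigma_\e|\le\stress$ can replace the convergence of the energies.

Let us describe the proofs and their sources. In dimension one we take from \cite{BI} the first integral, the single-well shape of $v_\e$, the shooting method, and the two-sided estimate of the opening at vanishing stress. Conditions (f4) and (f5) are used there to control the phase portrait and the width of the well. We avoid them by observing that the first integral, divided by $(1-v)^2$, is monotone in $v$ under (f3) alone.

We then compare critical profiles with optimal ones through the formula $g(s)=\min_\sigma(\sigma s+\tau(\sigma))$, an analogue of the classical relation between travel time and intercept time in a layered medium. For increasing $h$, a related one-parameter reduction was obtained by Alessi, Colasanto and Focardi \cite{ACF2}. They also proved that $g$ is concave and $C^1$ when the opening is strictly decreasing, which is the implication from (c) to (b). We include its short proof.

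In higher dimension we do not study profiles at all. We apply the $\Gamma$-liminf inequality to affine modifications and to deformations of $u_\e$, and optimize. The use of energy convergence to pass to the limit in first variations goes back to Luckhaus and Modica \cite{LM}. Discontinuous variations, which are left open for the brittle energy in \cite{BRR}, can be handled here by means of Anzellotti's pairing \cite{Anz}, because the limit stress is bounded when $\Delta=0$.

\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{s:ode} contains the estimates on the first integral, and Section~\ref{s:g} the study of $g$. The one-dimensional limits are classified in Section~\ref{s:class} and constructed in Section~\ref{s:approx}, where we also prove Theorem~\ref{t:criterion} and Corollary~\ref{c:examples}. Theorem~\ref{t:nd} and Proposition~\ref{p:sharp} are proved in Section~\ref{s:nd}.

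\section{Analysis of the first integral}\label{s:ode}

We begin with some properties of the opening function.

\begin{lemma}\label{l:S}
Assume \textup{(f3)} and let $k(y)\defeq2(1-\mbar(y))/h'(\mbar(y))$. For $\sigma\in(0,\stress)$,
\begin{equation}\label{Sk}
S(\sigma)=\int_\sigma^{\stress}\frac{\sigma k(y)}{y\sqrt{y^2-\sigma^2}}\dd y=\int_0^{\arccos(\sigma/\stress)}k\Bigl(\frac\sigma{\cos\theta}\Bigr)\dd\theta .
\end{equation}
The function $S$ is finite and continuous in $(0,\stress)$, and $S(\sigma)\to S(0)$ as $\sigma\to0^+$. Moreover $\tau(\sigma)=\int_\sigma^{\stress}S(y)\dd y$ for all $\sigma\in[0,\stress]$.
\end{lemma}

\begin{proof}
The substitutions $y=h(t)$ and $y=\sigma/\cos\theta$ give \eqref{Sk}. The function $k$ is continuous in $(0,\stress)$, has integral $1$, and tends to $2/f'(0)\in(0,+\infty]$ at $0$. For $\sigma<\delta<\stress$ we have
\[
S(\sigma)=\int_0^{\arccos(\sigma/\delta)}k\Bigl(\frac\sigma{\cos\theta}\Bigr)\dd\theta+\int_\delta^{\stress}\frac{\sigma k(y)}{y\sqrt{y^2-\sigma^2}}\dd y .
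\]
Both terms are finite and continuous in $\sigma$. As $\sigma\to0$ the second tends to $0$, while the limit points of the first lie between $\frac\pi2\inf_{(0,\delta)}k$ and $\frac\pi2\sup_{(0,\delta)}k$. Letting $\delta\to0$ we get $S(\sigma)\to S(0)$. The formula for $\tau$ follows from Tonelli's theorem and the identity
\[
\sqrt{1-\frac{\sigma^2}{h^2}}=\int_\sigma^h\frac{y}{h\sqrt{h^2-y^2}}\dd y.\qedhere
\]
\end{proof}

We shall see that a one-dimensional critical point with stress $\sigma$ satisfies $4\e^2(v')^2=P(v)$, where, for some constant $\lambda$,
\begin{equation}\label{P}
P(t)\defeq(1-t)^2-\frac{\e\sigma^2}{f_\e^2(t)}+\e\lambda,\qquad t\in(0,1].
\end{equation}
On $(0,t_\e]$ we have
\[
P(t)=(1-t)^2Q(t),\qquad Q(t)\defeq1-\frac{\sigma^2}{h^2(t)}+\frac{\e\lambda}{(1-t)^2}.
\]
We call $(\sigma,\lambda)$ \emph{admissible} if $\sigma>0$ and $P>0$ on $[t_\e,1]$. In this case $\lambda>\sigma^2$, and $P$ has a largest zero $m\in(0,t_\e)$ because $P(0^+)=-\infty$. We then set
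\begin{equation}\label{ellj}
\ell\defeq4\e\int_m^{t_\e}\frac{\dd t}{\sqrt P},\qquad
\ell'\defeq4\e\int_{t_\e}^1\frac{\dd t}{\sqrt P},\qquad
j\defeq\int_m^{t_\e}\frac{2\sigma\dd t}{f^2\sqrt P}=\int_m^{t_\e}\frac{2\sigma(1-t)}{h^2\sqrt Q}\dd t .
\end{equation}
These will be the lengths of $\{v<t_\e\}$ and of $\{v\ge t_\e\}$, and the increment of $u$ over $\{v<t_\e\}$. For fixed $\e$ they are finite and continuous near any admissible pair for which $m$ is a simple zero. Indeed, near such a pair $m$ is continuous and $P(t)\ge c(t-m)$ on $[m,1]$ with a uniform $c>0$.

\begin{lemma}\label{l:bounds}
Assume \textup{(f3)} and let $(\sigma,\lambda)$ be admissible. Then $m$ is a simple zero, $h(m)<\sigma$, and for every $\delta\in(m,t_\e)$
\begin{equation}\label{bounds}
\ell\le2\pi\sqrt{\frac\e\lambda},\qquad\quad
\frac{2}{\max_{[0,\delta]}f'}\arccos\frac{f(m)}{f(\delta)}\le j\le S(h(m)).
\end{equation}
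\end{lemma}

\begin{proof}
The first two claims follow from $Q'>0$ and $Q(m)=0$. For $t\in(m,t_\e)$,
\[
Q(t)=\sigma^2\Bigl(\frac1{h^2(m)}-\frac1{h^2(t)}\Bigr)+\e\lambda\Bigl(\frac1{(1-t)^2}-\frac1{(1-m)^2}\Bigr),
\]
and both terms are positive. Keeping only the first in \eqref{ellj} gives $j\le S(h(m))$. Keeping only the second gives
\[
\ell\le4\sqrt{\frac\e\lambda}\int_m^1\Bigl(1-\frac{(1-t)^2}{(1-m)^2}\Bigr)^{-1/2}\dd t=2\pi(1-m)\sqrt{\frac\e\lambda}.
\]
Finally $P(t)=P(t)-P(m)\le\sigma^2(f^{-2}(m)-f^{-2}(t))$, so that
\[
j\ge\int_m^\delta\frac{2f(m)}{f(t)\sqrt{f^2(t)-f^2(m)}}\dd t .
\]
The substitution $y=f(t)$ gives the lower bound in \eqref{bounds}.
\end{proof}

\begin{proposition}\label{p:core}
Let $(\sigma_\e,\lambda_\e)$ be admissible along a sequence $\e\to0$, with $\sigma_\e\to\sigma$ and $\lambda_\e$ bounded. Let $m_\e$, $\ell_\e$, $j_\e$ be the corresponding quantities.
\begin{enumerate}
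\item If $\sigma\in(0,\stress)$ is regular, then $m_\e$ is a simple zero for small $\e$, $m_\e\to\mbar(\sigma)$, $\ell_\e\to0$ and $j_\e\to S(\sigma)$.
\item If \textup{(f3)} holds and $\sigma=0$, then $m_\e\to0$ and $j_\e\to S(0)$. If $j_\e$ is bounded, then $\ell_\e\to0$.
\item If \textup{(f3)} holds and $\sigma\ge\stress$, then $m_\e\to1$, $\ell_\e\to0$ and $\limsup j_\e\le S^*$. If $\sigma>\stress$, then $j_\e\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Choose $I=[\mbar(\sigma)-\delta,\mbar(\sigma)+\delta]\subset(0,1)$ on which $h'>0$. The minimum of $h$ on $[\mbar(\sigma)+\delta,1]$ is larger than $\sigma$. Hence there is $c>0$ such that, for small $\e$, $Q_\e'\ge c$ on $I$ and $Q_\e\ge c$ on $[\mbar(\sigma)+\delta,t_\e]$. Moreover $Q_\e\to1-\sigma^2/h^2$ locally uniformly in $(0,1)$. It follows that $m_\e\to\mbar(\sigma)$, that $m_\e$ is simple, and that $Q_\e(t)\ge c(t-m_\e)$ on $[m_\e,t_\e]$.

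The integrands in the last expression of \eqref{ellj} are thus bounded by $C(t-m_\e)^{-1/2}$. They are equi-integrable, and $j_\e\to S(\sigma)$. Also
\[
\ell_\e\le C\e\int_{m_\e}^{t_\e}\frac{\dd t}{(1-t)\sqrt{t-m_\e}}\le C\e|\log\e|\to0 .
\]

(ii) We have $m_\e\to0$ because $h(m_\e)<\sigma_\e$. In \eqref{bounds} we let $\e\to0$ and then $\delta\to0$. By Lemma~\ref{l:S} we obtain $j_\e\to\pi/f'(0)$.

To estimate $\ell_\e$, split the integral at $\mbar(2\sigma_\e)$. Below this point $f\le4\sigma_\e$ for small $\e$, so this part contributes at most $32\e\sigma_\e j_\e$. Above it $Q_\e\ge3/4$, so this part contributes at most $C\e|\log\e|$.

(iii) The equation $Q_\e(m_\e)=0$ reads
\begin{equation}\label{turn}
\sigma_\e^2-h^2(m_\e)=\lambda_\e\,\e f^2(m_\e).
\end{equation}
If a subsequence of $m_\e$ had a limit $m_0<1$, we would get $\sigma=h(m_0)<\stress$. Thus $m_\e\to1$. Since $\lambda_\e>\sigma_\e^2$, \eqref{bounds} gives $\ell_\e\to0$ and $\limsup j_\e\le S^*$. If $\sigma>\stress$, then $\e f^2(m_\e)$ is bounded away from zero by \eqref{turn}. Therefore $j_\e\le\sigma_\e\ell_\e/(2\e f^2(m_\e))\to0$.
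\end{proof}

\section{Concavity and differentiability of the cohesive energy density}\label{s:g}

The following formula needs no monotonicity of $h$.

\begin{proposition}\label{p:formula}
For every $s\ge0$,
\begin{equation}\label{formula}
g(s)=\min_{\sigma\in[0,\stress]}\bigl(\sigma s+\tau(\sigma)\bigr).
\end{equation}
In particular $g$ is concave. For $s>0$, the smallest minimizer is $g'_+(s)$ and the largest is $g'_-(s)$. Every minimizer $\sigma\in(0,\stress)$ satisfies $S(\sigma)\le s$, and is therefore regular.
\end{proposition}

\begin{proof}
The function $\tau$ is nonincreasing, and it is right-continuous by monotone convergence. It is therefore lower semicontinuous, and the minimum exists.

Let $(\alpha,\beta)$ be a competitor in \eqref{g}, and let $\sigma\defeq\min h(\beta)\le\stress$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\sqrt{h^2(\beta)|\alpha'|^2+(1-\beta)^2|\beta'|^2}\ge\sigma\alpha'+(1-\beta)\sqrt{1-\frac{\sigma^2}{h^2(\beta)}}\,|\beta'|,
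\end{equation}
where the last square root is read as $1$ if $\sigma=0$. If $\sigma<\stress$, then $\min\beta\le\mbar(\sigma)$, so $\beta$ crosses the interval $(\mbar(\sigma),1)$ at least twice. In all cases the integral of the right-hand side is at least $\sigma s+\tau(\sigma)$. This proves the inequality $\ge$ in \eqref{formula}.

Now let $\sigma$ be a minimizer. If $\sigma=\stress$, the value $\stress s$ is attained with $\beta\equiv1$. If $\sigma=0$, the value $1$ is attained by lowering $\beta$ to $0$, then moving $\alpha$, and then raising $\beta$.

Suppose that $0<\sigma<\stress$. For $\sigma'>\sigma$ we have $(\tau(\sigma)-\tau(\sigma'))/(\sigma'-\sigma)\le s$. The integrand defining $\tau$, extended by zero, is nonincreasing in $\sigma$. Letting $\sigma'\downarrow\sigma$, Fatou's lemma gives $S(\sigma)\le s$. Consider the curve along which $\beta$ first decreases from $1$ to $\mbar(\sigma)$, while $\alpha$ increases at the rate
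\[
\Bigl|\frac{\mathrm d\alpha}{\mathrm d\beta}\Bigr|=\frac{\sigma(1-\beta)}{h(\beta)\sqrt{h^2(\beta)-\sigma^2}} .
\]
Next $\alpha$ increases by $s-S(\sigma)$ at constant $\beta$, and finally $\beta$ returns to $1$ along the mirror image of the first arc. This curve is rectifiable, so it has a Lipschitz parametrization, and the total increment of $\alpha$ is $s$. Equality holds in \eqref{CS} along it. Hence $g(s)\le\sigma s+\tau(\sigma)$.

Finally, a minimizer $\sigma$ for $s>0$ satisfies $g(r)\le g(s)+\sigma(r-s)$ for all $r$, so $g'_+(s)\le\sigma\le g'_-(s)$. Minimizers for $s_i\to s^\pm$ therefore converge to $g'_\pm(s)$. By lower semicontinuity these limits are minimizers for $s$.
\end{proof}

\begin{proposition}\label{p:C1}
The function $g$ is of class $C^1$ if and only if \textup{(f3)} holds and $S$ is strictly decreasing in $(0,\stress)$.
\end{proposition}

\begin{proof}
If (f3) holds and $S$ is strictly decreasing, then $\tau$ is strictly convex by Lemma~\ref{l:S}. The minimizer in \eqref{formula} is unique. Hence the concave function $g$ is differentiable, and so it is $C^1$.

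Conversely, let $g$ be $C^1$. Its derivative decreases from $\stress$ to $0$. For each $\sigma\in(0,\stress)$ we can thus choose $s_\sigma>0$ with $g'(s_\sigma)=\sigma$, and $\sigma\mapsto s_\sigma$ is strictly decreasing. By Proposition~\ref{p:formula}, $\sigma$ is the minimizer for $s_\sigma$, and it is regular. At a regular value $\mbar$ is also left-continuous, because $h$ takes all slightly smaller values just to the left of $\mbar(\sigma)$. Therefore $\mbar$ maps $(0,\stress)$ onto an interval $(0,t_1)$, on which $h'>0$.

Suppose that $t_1<1$. Then $h\ge\stress$ on $[t_1,1]$. Comparing the minimizer $\sigma$ with $\stress$ in \eqref{formula}, we find
\[
(1-t_1)^2\sqrt{1-\sigma^2/\stress^2}\le\tau(\sigma)\le(\stress-\sigma)s_\sigma .
\]
This is impossible as $\sigma\to\stress$, since $s_\sigma$ stays bounded. Hence $t_1=1$, which is (f3). Now $\tau'=-S$ by Lemma~\ref{l:S}, and minimality gives $S(\sigma)=s_\sigma$. Thus $S$ is strictly decreasing.
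\end{proof}

\section{Proof of the classification of the limits}\label{s:class}

In this section and in the next we consider the one-dimensional problem. The shape of $v$ in the following lemma was found in \cite[Section~4]{BI}. We repeat the argument because our assumptions are weaker.

\begin{lemma}\label{l:structure}
Let $(u,v)$ be a critical point of $\Feps$ with stress $\sigma$, and let $m\defeq\min v$. Then $0<\sigma\le2a_\e/L$, $m>0$, and $4\e^2(v')^2=P(v)$, with $P$ as in \eqref{P} for some $\lambda\ge\sigma^2$. Either $v\equiv1$, or $v$ is symmetric about $L/2$ and decreasing in $(0,L/2)$, and
\begin{equation}\label{shoot}
m\text{ is a simple zero of }P,\qquad P>0\text{ on }(m,1],\qquad4\e\int_m^1\frac{\dd t}{\sqrt P}=L .
\end{equation}
In both cases
\begin{equation}\label{energy}
\Feps(u,v)=2\int_m^1\sqrt P\dd t+\sigma a_\e-\frac{\lambda L}4\le1+\frac{2a_\e^2+4\e}L .
\end{equation}
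Conversely, if $\sigma>0$, $\lambda$ and $m\in(0,1)$ satisfy \eqref{shoot}, they arise from a critical point, for a suitable $a_\e>0$.
\end{lemma}

\begin{proof}
If $\sigma=0$, the middle term in \eqref{ELv} vanishes. Then $v\equiv1$ and $u'=0$, which contradicts $a_\e>0$. Since $u'=\sigma/(2f_\e^2(v))$ and $f_\e\le1$, we get $0<\sigma\le2a_\e/L$. By \eqref{ELv}, $v''\in L^1$, so $v$ is Lipschitz. If $v(x_0)=0$, then $u'\ge c|x-x_0|^{-2}$, which is not integrable. Hence $m>0$.

Equation \eqref{ELv} now becomes $8\e^2v''=P'(v)$, where $P'$ does not depend on $\lambda$, is locally Lipschitz in $(0,1]$, and vanishes at $1$. This gives the first integral, and $P(1)\ge0$ gives $\lambda\ge\sigma^2$.

Assume that $v\not\equiv1$. By uniqueness for the Cauchy problem, $v'\ne0$ wherever $v=1$. Thus $v'(0)<0$ and $v<1$ in $(0,L)$. Let $x_0$ be the first zero of $v'$. Again by uniqueness, $P'(v(x_0))\ne0$ and $v$ is symmetric about $x_0$. Since $v=1$ only at the endpoints, $x_0=L/2$. This proves \eqref{shoot}.

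Conversely, under \eqref{shoot} the solution with $v(L/2)=m$ and $v'(L/2)=0$ reaches $1$ exactly at $0$ and $L$. We then define $u$ by $u(0)=0$ and $u'=\sigma/(2f_\e^2(v))$.

By the first integral, $e_\e(u,v)=2\e(v')^2+\sigma u'-\lambda/4$. Integration gives the identity in \eqref{energy}. The inequality follows from $\sqrt P\le1-t+\sqrt{\e\lambda}$ and $2\sqrt{\e\lambda}-\lambda L/4\le4\e/L$.
\end{proof}

Consider a sequence of critical points with parameters $\sigma_\e,\lambda_\e,m_\e$. If $m_\e<t_\e$, then $(\sigma_\e,\lambda_\e)$ is admissible. In this case $\{v_\e<t_\e\}$ is the interval of length $\ell_\e$ centred at $L/2$, and $u_\e$ increases by $j_\e$ over it. If $m_\e\ge t_\e$ we set $\ell_\e=j_\e=0$. On $\{v_\e\ge t_\e\}$ we have $\sigma_\e/2\le u_\e'\le\sigma_\e/(2\kappa_\e^2)$. Consequently,
\begin{equation}\label{conv}
\sigma_\e\to\sigma,\ \ \ell_\e\to0,\ \ j_\e\to s<+\infty\quad\Longrightarrow\quad a_\e\to\tfrac\sigma2L+s,\ \ (u_\e,v_\e)\to(u_{\sigma,s},1)\text{ in }L^1 .
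\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:class}: classification]
By Lemma~\ref{l:structure}, $\sigma_\e$ is bounded, and clearly $j_\e\le a_\e$. We may assume that $\sigma_\e\to\sigma$ and $j_\e\to s$.

We first show that $\lambda_\e\to\sigma^2$. Otherwise $\lambda_\e\ge\sigma_\e^2+\delta$ along a subsequence, for some $\delta>0$. Since $\kappa_\e\to1$, we then have $P\ge\e\delta/2$ on $[t_\e,1]$ for small $\e$. Thus $m_\e<t_\e$ and $\ell'_\e\to0$. By \eqref{bounds} also $\ell_\e\to0$. This contradicts $\ell_\e+\ell_\e'=L$.

Passing to a further subsequence, either $m_\e\ge t_\e$ for all $\e$, or $m_\e<t_\e$ for all $\e$. In the first case $\ell_\e=0$, $s=0$ and $m_\e\to1$. In the second case Proposition~\ref{p:core} applies, since every $\sigma\in(0,\stress)$ is regular by (f3). It gives $\ell_\e\to0$, and it shows that $\sigma$, $s$ and $\lim m_\e$ are as in (i), (ii) or (iii). The convergence of $(u_\e,v_\e)$ follows from \eqref{conv}.

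Finally we pass to the limit in \eqref{energy}. By bounded convergence, $2\int_{m_\e}^1\sqrt P\dd t$ tends to $\tau(\sigma)$ in case (ii), and to $0$ when $m_\e\to1$. The remaining terms tend to $\sigma a-\sigma^2L/4=\sigma^2L/4+\sigma s$. This gives the stated limits of the energy.
\end{proof}

\section{Proof of the approximation result and of the criterion}\label{s:approx}

We construct critical points by shooting. At the critical stress the opening is not determined by the stress, and we have to shoot in two parameters.

\begin{lemma}\label{l:exist}
\leavevmode
\begin{enumerate}
\item Let $\sigma\in(0,\stress)$ be regular. For small $\e$ there are critical points with stress $\sigma$ such that $a_\e\to\frac\sigma2L+S(\sigma)$ and $u_\e\to u_{\sigma,S(\sigma)}$ in $L^1$.
\item Assume \textup{(f3)}. Let $0<\sigma_1<\stress<\sigma_2$ and $\frac{\sigma_2}2L<a<\frac{\sigma_1}2L+S(\sigma_1)$. For small $\e$ there is a critical point with $a_\e=a$ and stress in $[\sigma_1,\sigma_2]$.
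\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ range in a compact subset of $(0,+\infty)$, and define the continuous function
\[
\lambda_*(\sigma)\defeq\max_{t\in[t_\e,1]}\Bigl(\frac{\sigma^2}{f_\e^2(t)}-\frac{(1-t)^2}\e\Bigr)\in[\sigma^2,\sigma^2/\kappa_\e^2].
\]
For $\eta\in(0,1]$ the pair $(\sigma,\lambda_*(\sigma)+\eta)$ is admissible, since $P\ge\e\eta$ on $[t_\e,1]$. We regard $\ell,\ell',j$ as functions of $(\sigma,\eta)$. For $\eta=1$ we have $\ell'\le4\sqrt\e$.

At $t_\e$ the function being maximized equals $\sigma^2-\stress^2+o(1)$. For small $\e$, a maximum point $t_*$ therefore lies in $(t_\e,1]$. Hence $P'(t_*)=0$; for $t_*=1$ this follows from $f_\e'(1)=0$. Since $P$ is $C^{1,1}$ on $[t_\e,1]$, we have there
\[
P(t)\le\e\eta+K_\e(t-t_*)^2,
\]
with $K_\e$ independent of $\sigma$ and $\eta$. So, for fixed $\e$, $\ell'\to+\infty$ as $\eta\to0$, uniformly in $\sigma$. We fix $\eta_\e\in(0,1)$ such that $\ell'>L$ for $\eta=\eta_\e$.

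(i) Proposition~\ref{p:core}(i) applies to arbitrary sequences, so its conclusions hold uniformly in $\eta\in(0,1]$. For small $\e$, the function $\ell+\ell'$ is thus continuous in $\eta$, larger than $L$ at $\eta_\e$, and smaller than $L$ at $1$. Hence \eqref{shoot} holds for some $\eta$. We conclude by Lemma~\ref{l:structure} and \eqref{conv}.

(ii) On the rectangle $[\sigma_1,\sigma_2]\times[\eta_\e,1]$ define
\[
\mathcal A\defeq j+\frac\sigma2(L-\ell)\vartheta,\qquad\vartheta\defeq\frac{4\e}{\ell'}\int_{t_\e}^1\frac{\dd t}{f_\e^2\sqrt P}\in[1,\kappa_\e^{-2}].
\]
When $\ell+\ell'=L$, the number $\mathcal A$ is the value $u(L)$ of the corresponding critical point. By Lemma~\ref{l:bounds}, the functions $\mathcal A$ and $\ell+\ell'$ are continuous, and $\ell\le2\pi\sqrt\e/\sigma_1$.

For small $\e$, the function $\ell+\ell'-L$ is positive on the side $\eta=\eta_\e$ and negative on the side $\eta=1$. By Proposition~\ref{p:core}(i) and (iii), $\mathcal A-a$ is positive on the side $\sigma=\sigma_1$ and negative on the side $\sigma=\sigma_2$. By the Poincar\'e--Miranda theorem \cite{Mir}, two continuous functions with these sign properties have a common zero.
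\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:class}: approximation]
In case (i) we take $u_\e(x)=ax/L$ and $v_\e\equiv1$. Case (ii) with $\sigma>0$ is Lemma~\ref{l:exist}(i).

Let $\sigma=\stress$, $0<s<S^*$ and $a=\frac\stress2L+s$. The hypothesis of Lemma~\ref{l:exist}(ii) holds for suitable $\sigma_1,\sigma_2$ arbitrarily close to $\stress$. A diagonal argument gives critical points with $a_\e=a$ and $\sigma_\e\to\stress$. By the classification, they converge to $u_{\stress,s}$.

The remaining pairs are $(0,S(0))$ and $(\stress,S^*)$, when the opening is finite. Both are limits of pairs $(\sigma,S(\sigma))$ with $0<\sigma<\stress$, so they are obtained by another diagonal argument.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
The equivalence of (b) and (c) is Proposition~\ref{p:C1}.

Assume (a). By Lemma~\ref{l:exist}(i) and Remark~\ref{r:crit}, every regular $\sigma$ is the derivative of $g$ at some point of differentiability. If $g'_+(s)<g'_-(s)$ for some $s>0$, then by concavity no number strictly between these two has this property. Since regular values are dense in $(0,\stress)$, $g$ is differentiable everywhere. This proves (b).

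Assume (c), and let $s>0$. The function $\sigma\mapsto\sigma s+\tau(\sigma)$ is strictly convex, with derivative $s-S(\sigma)$. Its minimizer, which is $g'(s)$, equals $\stress$ if $s\le S^*$, equals $S^{-1}(s)$ if $S^*<s<S(0)$, and equals $0$ if $s\ge S(0)$. The pairs in cases (ii) and (iii) of Theorem~\ref{t:class} are thus exactly the pairs $(g'(s),s)$ with $0<s\le S(0)$. Together with Remark~\ref{r:crit}, this gives (a) and the list of limits.

For these pairs, the right-hand side of \eqref{limenergy} equals $\Phi(u_{\sigma,s})$ by \eqref{formula}. In the affine case, $a^2/L=L\phi(a/L)$ if and only if $a/L\le\stress/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:examples}]
(i) The derivative of $r\mapsto h(1-\sqrt r)$ is $-1/k(h(1-\sqrt r))$. So (f6) says that $k$ is nonincreasing. By the last expression in \eqref{Sk}, $S$ is then strictly decreasing and tends to $0$ at $\stress$. We apply Theorems~\ref{t:criterion} and~\ref{t:class}.

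(ii) Conditions (f1)--(f3) are clear. Conditions (f4) and (f5) follow from
\[
\frac{(1-t)f'(t)}{f(t)}=1+\frac{q(1-t)^q}{1-(1-t)^q},\qquad\frac{h'(t)}{(1-t)^3}=q\stress(1-t)^{q-4}.
\]
Since $a=S(0)$, the function $a\chi_{(L/2,L)}$ is a limit of critical points by Theorem~\ref{t:class}. With $p\defeq1-2/q>0$ we have
\[
k(y)=\frac2{q\stress}\Bigl(1-\frac y\stress\Bigr)^{-p}\ge\frac2{q\stress}\Bigl(1+\frac{py}\stress\Bigr).
\]
Setting $x\defeq\sigma/\stress$, we deduce from \eqref{Sk} that for small $\sigma>0$
\[
S(\sigma)\ge\frac2{q\stress}\Bigl(\arccos x+px\log\frac1x\Bigr)>\frac\pi{q\stress}=a .
\]
For such $\sigma$ we have $\sigma a+\tau(\sigma)-\tau(0)=\int_0^\sigma(a-S(y))\dd y<0$. So $0$ is not a minimizer in \eqref{formula} for $s=a$, and $g'_+(a)>0$ by Proposition~\ref{p:formula}. By Remark~\ref{r:crit}, $u_{0,a}$ is not critical.

(iii) Let $\stress=1$ and define $h:[0,1]\to[0,1]$ by
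\[
(1-t)^2=\tfrac12(1-h(t))+\tfrac1\pi\arccos h(t).
\]
Then (f1)--(f3) hold and $k(y)=\frac12+\frac1\pi(1-y^2)^{-1/2}$. Since $k$ is increasing, (f6) fails. Since $h'(t)/(1-t)^3\to2\pi^2$, (f5) fails. From \eqref{Sk} we compute $S(\sigma)=\frac12\arccos\sigma+\frac12$. This function is strictly decreasing and $S^*=\frac12$. The last claim is case (iii) of Theorem~\ref{t:class}.
\end{proof}

\section{Proof of the convergence in arbitrary dimension}\label{s:nd}

We first localize the lower bound and include the boundary datum. We denote by $\Phi_w(u;\cdot)\defeq\phi(\nabla u)\Ln\res\Omega+\Phi^s$ the measure on $\overline\Omega$ whose mass is \eqref{Phi}. The subscript indicates the datum.

\begin{lemma}\label{l:local}
Let $d_\e\to d$ in $H^1(\R^n)$, $z_\e\in d_\e+H^1_D$ and $y_\e\in1+H^1_D$, with $0\le y_\e\le1$ and with $d_\e$, $z_\e$ uniformly bounded. Assume that $z_\e\to z$ in $L^1(\Omega)$, and that $e_\e(z_\e,y_\e)\Ln\res\Omega$ converges weakly$^*$ to a finite measure $\mu$ on $\overline\Omega$. Then $z\in\BV(\Omega)$ and $\Phi_d(z;\cdot)\le\mu$.
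\end{lemma}

\begin{proof}
Theorem~\ref{t:cfi} gives $z\in\BV(\Omega)$. Outside $\Omega$, extend $z_\e$, $y_\e$, $z$ by $d_\e$, $1$, $d$ respectively. The extensions of $z_\e$ and $y_\e$ are locally $H^1$ in the open set $U\defeq\R^n\setminus(\partial\Omega\setminus\partial_D\Omega)$. The extension of $z$ has a jump of modulus $|z-d|$ on $\partial_D\Omega$. For every open ball $B\Subset U$, Theorem~\ref{t:cfi} gives
\[
\Phi_d(z;B)\le\tilde\mu(\overline B),\qquad\tilde\mu\defeq\mu+|\nabla d|^2\Ln\res(\R^n\setminus\overline\Omega).
\]
By enlarging $B$ slightly we may replace $B$ by $\overline B$ on the left. The Vitali--Besicovitch covering theorem then yields $\Phi_d(z;\cdot)\le\tilde\mu$ on $U$. It remains to restrict to $\Omega\cup\partial_D\Omega$, on which $\Phi_d(z;\cdot)$ is concentrated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nd}]
We divide the proof into four steps.

\medskip\noindent\textit{Step 1: compactness.}
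Test \eqref{ELv} with $\psi=(1-v_\e/\delta)_+$, where $0<\delta<1$. The first term is nonpositive. As $\delta\to0$, the other two converge to $-\Ln(\{v_\e=0\})/(4\e)$. Hence $v_\e>0$ almost everywhere.

Let $M\defeq\sup_\e\|w_\e\|_\infty$. Testing \eqref{ELu} with $(\pm u_\e-M)_+$, we now get $|u_\e|\le M$. Moreover $|\Sigma_\e|^2\le4e_\e(u_\e,v_\e)$. By Theorem~\ref{t:cfi} we can extract a subsequence as in the statement, and $u_\e\to u$ also in $L^2$. We may further assume that, as measures on $\overline\Omega$,
\[
e_\e(u_\e,v_\e)\Ln\overset*\rightharpoonup\mu,\qquad f_\e^2(v_\e)|\nabla u_\e|^2\Ln\overset*\rightharpoonup\mu^{\rm el}.
\]
Here and below $\Ln$ is restricted to $\Omega$. By Lemma~\ref{l:local}, the measure $\mu^{\rm def}\defeq\mu-\Phi_w(u;\cdot)$ is nonnegative. Its mass is $\Delta$.

\medskip\noindent\textit{Step 2: proof of \textup{(i)}.}
For $\zeta\in C_c^\infty(\R^n)$, testing \eqref{ELu} with $\zeta(u_\e-w_\e)$ gives
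\[
2\int_\Omega\zeta f_\e^2(v_\e)|\nabla u_\e|^2\dd x=\int_\Omega\zeta\,\Sigma_\e\cdot\nabla w_\e\dd x-\int_\Omega(u_\e-w_\e)\Sigma_\e\cdot\nabla\zeta\dd x .
\]
In the limit, $2\mu^{\rm el}=\Sigma\cdot\nabla w\,\Ln+T_{u-w}$. So $T_{u-w}$ is a finite measure, and $\gamma/2\ge0$ is the density of $\mu^{\rm el}$ with respect to $\omega$.

Fix $r>0$ and $\xi\in\R^n$. Since $f_\e\le1$,
\[
e_\e(ru_\e+\xi\cdot x,v_\e)\le e_\e(u_\e,v_\e)+(r^2-1)f_\e^2(v_\e)|\nabla u_\e|^2+r\Sigma_\e\cdot\xi+|\xi|^2 .
\]
We apply Lemma~\ref{l:local} to a subsequence of $(ru_\e+\xi\cdot x,v_\e)$. The data are $rw_\e+\xi\cdot x$, cut off far from $\overline\Omega$. We obtain
\begin{multline}\label{measineq}
\mu^{\rm def}+(r^2-1)\mu^{\rm el}+(r\Sigma\cdot\xi+|\xi|^2)\Ln\\
\ge\bigl(\phi(r\nabla u+\xi)-\phi(\nabla u)\bigr)\Ln+\bigl(g(r[u])-g([u])\bigr)\Hn\res J+(r-1)\stress|D^cu| .
\end{multline}
We take densities with respect to the mutually singular $\sigma$-finite measures $\Ln$, $\Hn\res J$ and $|D^cu|$. Outside a null set, the resulting inequalities hold for all rational $(r,\xi)$, and so for all $(r,\xi)$.

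For $r=1$, the convexity of $\phi$ gives
\[
\frac{\mathrm d\mu^{\rm def}}{\mathrm d\Ln}\ge\sup_\xi\bigl\{(\phi'(\nabla u)-\Sigma)\cdot\xi-|\xi|^2\bigr\}=\tfrac14|\Sigma-\phi'(\nabla u)|^2 .
\]
The densities of $\mu^{\rm el}$ with respect to $\Hn\res J$ and $|D^cu|$ are $\gamma[u]/2$ and $\gamma/2$. Hence \eqref{measineq} also gives
\[
\frac{\mathrm d\mu^{\rm def}}{\mathrm d\Hn\res J}\ge R([u],\gamma),\qquad
\frac{\mathrm d\mu^{\rm def}}{\mathrm d|D^cu|}\ge\sup_{r>0}\Bigl\{(r-1)\stress-(r^2-1)\frac\gamma2\Bigr\}=\frac{(\gamma-\stress)^2}{2\gamma},
\]
where the last quotient is $+\infty$ if $\gamma=0$. Integrating the three inequalities proves \eqref{defect}.

\medskip\noindent\textit{Step 3: proof of \textup{(ii)}.}
By \eqref{dirder},
\[
\Phi'(u;u-w)+\Phi'(u;w-u)=\int_J\bigl(g'_+([u])-g'_-([u])\bigr)\dd\omega .
\]
So the differentiability condition is necessary for criticality. Assume now that it holds and that $\Delta=0$. By \eqref{defect} we have $\Sigma=\phi'(\nabla u)$, and in particular $|\Sigma|\le\stress$. Moreover $\gamma$ coincides $\omega$-a.e.\ with the function $G$ in \eqref{dirder}. By \eqref{ELu}, $\int_\Omega\Sigma\cdot\nabla\varphi\dd x=0$ for all $\varphi\in H^1_D$.

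We recall the following facts from \cite[Sections~1 and~2]{Anz}, valid for a divergence-free field with $|\Sigma|\le\stress$ on a bounded Lipschitz domain. The field has a normal trace $\Sigma_\nu\in L^\infty(\partial\Omega)$ with $|\Sigma_\nu|\le\stress$. For $z\in\BV(\Omega)$, the distribution $(\Sigma,Dz)\defeq\dive(z\Sigma)$ is a measure on $\Omega$ with $|(\Sigma,Dz)|\le\stress|Dz|$. Its absolutely continuous part is $\Sigma\cdot\nabla z\,\Ln$, and $(\Sigma,Dz)(\Omega)=\int_{\partial\Omega}\Sigma_\nu z\dd\Hn$.

Choosing $z$ smooth and zero near $\overline{\partial_D\Omega}$, we see that $\Sigma_\nu=0$ a.e.\ outside $\partial_D\Omega$. Applying the last formula to $\zeta z$, we then find $T_z=(\Sigma,Dz)\res\Omega-\Sigma_\nu z\,\Hn\res\partial_D\Omega$. Thus for every $z\in\BV(\Omega)$
\begin{equation}\label{pairing}
T_z=\Sigma\cdot\nabla z\,\Ln+T_z^s,\qquad|T_z^s|\le\stress|D_0^sz|,\qquad T_z(\overline\Omega)=0 .
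\end{equation}

Let $\varphi\in\BV(\Omega)$, with $D_0^s\varphi=b\,\omega+\rho$ as in \eqref{dirder}. By \eqref{pairing} we can write $T^s_\varphi=\theta\,\omega+\rho'$ with $|\rho'|\le\stress|\rho|$. We now apply \eqref{pairing} to $z=\varphi-c(u-w)$ for rational $c$, and use the linearity of $z\mapsto T_z$. By continuity in $c$, we obtain $\omega$-a.e.
\[
|\theta-c\gamma|\le\stress|b-c\nu|\qquad\text{for all }c\in\R .
\]
On $J$ the vector $b$ is parallel to $\nu$, and the choice $c=b\cdot\nu$ gives $\theta=\gamma\,b\cdot\nu$. Outside $J$ we have $\gamma=\stress$, so $\theta\le\stress(c+|b-c\nu|)$. Letting $c\to-\infty$ gives $\theta\le\stress\,b\cdot\nu$. In both cases $\theta\le G\,b\cdot\nu$. By \eqref{dirder} and \eqref{pairing},
\[
\Phi'(u;\varphi)\ge\int_\Omega\Sigma\cdot\nabla\varphi\dd x+\int_{\overline\Omega}\theta\dd\omega+\rho'(\overline\Omega)=T_\varphi(\overline\Omega)=0 .
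\]

\medskip\noindent\textit{Step 4: proof of \textup{(iii)}.}
We may assume that $\|\nabla X\|_\infty=1$. For $|t|\le\frac12$ the map $\Psi_t\defeq\mathrm{id}+tX$ is a diffeomorphism of $\Omega$, equal to the identity near $\partial\Omega$. With $A_t\defeq\nabla\Psi_t$,
\begin{multline*}
\Feps(u_\e\circ\Psi_t^{-1},v_\e\circ\Psi_t^{-1})\\
=\int_\Omega\Bigl(f_\e^2(v_\e)|A_t^{-T}\nabla u_\e|^2+\frac{(1-v_\e)^2}{4\e}+\e|A_t^{-T}\nabla v_\e|^2\Bigr)\det A_t\dd x .
\end{multline*}
By stationarity, the derivative of this expression vanishes at $t=0$. Its second derivative is bounded by $C_n\Feps(u_\e,v_\e)$. Lemma~\ref{l:local} therefore gives
\begin{equation}\label{up}
\Phi(u\circ\Psi_t^{-1})\le\Phi(u)+\Delta+C_nEt^2 .
\end{equation}

On the other hand, $D(u\circ\Psi_t^{-1})$ is the image under $\Psi_t$ of the measure $(\cof A_t)Du$, and the amplitudes of the jumps are unchanged. Hence
\[
\Phi(u\circ\Psi_t^{-1})=\int_\Omega\phi(A_t^{-T}\nabla u)\det A_t\dd x+\int_{\overline\Omega}|(\cof A_t)\nu|\dd\Phi^s .
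\]
We use the inequalities $\phi(A_t^{-T}\xi)\ge\phi(\xi)+\phi'(\xi)\cdot(A_t^{-T}\xi-\xi)$ and $|\phi'(\xi)||\xi|\le2\phi(\xi)$. Expanding in $t$, we get
\begin{equation}\label{down}
\Phi(u\circ\Psi_t^{-1})\ge\Phi(u)+t\,\delta\Phi(u)[X]-C_n\Phi(u)t^2 .
\end{equation}
Since $\Phi(u)\le E$, \eqref{up} and \eqref{down} give $t\,\delta\Phi(u)[X]\le\Delta+2C_nEt^2$ for $|t|\le\frac12$. If $\Delta>0$ we choose $t=\pm\frac12\sqrt{\Delta/E}$, which is allowed because $\Delta\le E$. If $\Delta=0$ we divide by $|t|$ and let $t\to0^\pm$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
(i) Let $\Omega$ be the ball of radius $\stress$ centred at the origin, with $\partial_D\Omega=\partial\Omega$. Take $u_\e=u=x_1x_2$ and $v_\e\equiv1$, with the corresponding boundary datum. This pair is a critical point, because $u$ is harmonic and $f_\e'(1)=0$. On the nonempty open set where $x_1^2+x_2^2>\stress^2/4$ we have
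\[
\dive\phi'(\nabla u)=-\frac{2\stress x_1x_2}{(x_1^2+x_2^2)^{3/2}}\not\equiv0 .
\]
So $u$ is not critical. Since $\Sigma=2\nabla u$, both sides of \eqref{defect} equal $\int_\Omega(|\nabla u|-\stress/2)_+^2\dd x$.

(ii) Choose $s>0$ with $g'_+(s)<g'_-(s)$, and let $\sigma\defeq g'_-(s)>0$. By Proposition~\ref{p:formula}, $\sigma$ is a minimizer in \eqref{formula}. If $\sigma<\stress$, then $S(\sigma)=s$ by Lemma~\ref{l:S}. If $\sigma=\stress$, then
\[
\int_{\sigma'}^{\stress}S(y)\dd y=\tau(\sigma')\ge(\stress-\sigma')s\qquad\text{for all }\sigma'<\stress,
\]
so $s\le S^*$. In both cases Theorem~\ref{t:class} provides critical points converging to $u_{\sigma,s}$. By \eqref{limenergy} and \eqref{formula} they have $\Delta=0$, while $u_{\sigma,s}$ is not critical by Remark~\ref{r:crit}. For $n\ge2$ we regard these functions as functions of $x_1$ on $(0,L)\times(0,1)^{n-1}$, with $\partial_D\Omega=\{0,L\}\times(0,1)^{n-1}$.
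\end{proof}

\end{document}
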